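\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[noadjust]{cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MAP}{\operatorname{MAP}}
\newcommand{\pri}{\mathsf{pri}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Zero-Waste Threshold\\ for Heterogeneous Coded Elastic Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded elastic computing, every task runs on $L$ distinct machines, and tasks are reallocated when machines join or leave. A reallocation has \emph{zero transition waste} if no machine both abandons a task and takes a new one. Earlier zero-waste schemes for this problem assume identical machines. We allow arbitrary speeds, require loads proportional to speeds, and ask when zero waste can be sustained through every sequence of events. We show that, with divisible tasks, this is governed by the largest fraction of the tasks that one machine must hold, and that the threshold is $1-L^{-2/3+o(1)}$. Below it, zero waste is achievable even if speeds change. Above it, departures alone can force waste. We also show that the threshold for joins and departures is at least $3/8$ for every $L$. Finally, when no machine's share exceeds $1/64$, we give a deterministic polynomial-time scheme with zero waste and optimal integer loads that needs only polynomially many tasks.
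\end{abstract}

\section{Introduction}

Cheap cloud machines can be withdrawn in the middle of a job. \emph{Coded elastic computing}~\cite{Yang} copes with this by splitting the job into $F$ tasks and encoding the data so that any $L$ distinct machines can complete any task. When the set of machines changes, only the allocation of tasks has to change.

Two costs of an allocation have been studied. Dau \emph{et al.}~\cite{Dau} introduced the \emph{transition waste}, which counts the tasks that machines drop or acquire beyond the change in their loads. For identical machines, they used finite geometries to obtain zero waste while the number of machines varies by a factor of up to about two. Their scheme keeps a tree of all possible transitions, and they asked for wider ranges and lower overheads. Woolsey, Chen, and Ji~\cite{WCJ} minimized the \emph{computation time} for machines of unequal speeds (see also~\cite{ZKJ}). The optimal loads are proportional to the speeds whenever this is feasible. Their allocation is computed afresh after each event, with no control on the waste.

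We ask whether both costs can be optimal at once.
\begin{itemize}
\item \emph{Existence}: can loads stay proportional to arbitrary speeds, with zero waste, through any sequence of events?
\item \emph{Efficiency}: can this be done with few tasks and a fast algorithm?
\end{itemize}

A toy example shows that unequal speeds create an obstruction. Take $L=2$, $F=10$, and speeds $(2,1,1,1)$, so that the loads are $(8,4,4,4)$. Some task avoids the fast machine and thus runs on two slow ones. Let the third slow machine leave. The loads become $(10,5,5)$, so the fast machine must take that task. A slow machine must therefore abandon it, although its own load grows.

The same question arises when replicas are placed on disks of unequal capacities, and when a sample with prescribed inclusion probabilities is updated. The solutions known to us each relax a requirement. Placement schemes~\cite{BEMS,SPREAD} and correlated sampling~\cite{Naor,AHM,CC} bound the movement by a multiple of the minimum; for correlated sampling, a constant multiple was obtained only recently~\cite{AHM,CC}. Priority sampling~\cite{Ohlsson,DLT} moves nothing unnecessarily, but its loads are only approximately proportional. Chao's procedure~\cite{Chao} is exact and has no waste, but it handles joins only. Correa \emph{et al.}~\cite{Correa} prove a related monotonicity property of Sampford sampling~\cite{Sampford}, which concerns the probability of a single set rather than a coupling of samples.

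Call the fraction of the tasks that a machine must hold its \emph{share}. We prove the following.
\begin{itemize}
\item For every $L$, zero waste and exact proportionality can be maintained under all joins and departures if shares are at most $3/8$ (Theorem~\ref{thm:all}).
\item For large $L$, they can be maintained for shares up to $1-O((\log L/L)^{2/3})$, even under speed changes (Theorem~\ref{thm:upper}). They cannot be maintained for shares up to $1-cL^{-2/3}$, for some constant $c>0$ (Theorem~\ref{thm:lower}). This locates the threshold, and is our main result. Theorems~\ref{thm:all} and~\ref{thm:upper} place no bound on the number of machines, the ratios of speeds, or the number of events.
\item The results above treat tasks as divisible. For shares at most $1/64$, we give a deterministic polynomial-time scheme for polynomially many indivisible tasks. It has zero waste, minimizes the computation time, and stores only the current allocation (Theorem~\ref{thm:finite}).
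\end{itemize}

Section~\ref{sec:pre} sets up the model. Sections~\ref{sec:all}, \ref{sec:thr}, and~\ref{sec:fin} prove the three items in turn, and Section~\ref{sec:con} lists what remains open. The longer estimates are in the Appendix.

\section{Preliminaries}
\label{sec:pre}

We write $B+j$ for $B\cup\{j\}$, $B-j$ for $B\setminus\{j\}$, $p(B)$ for $\sum_{j\in B}p_j$, and $y_+$ for $\max(y,0)$. Logarithms are natural.

\subsection{Task Allocation with Unequal Speeds}

A \emph{profile} is a finite set of machines with speeds $v_j>0$. The \emph{share} of Machine $j$ is $\pi_j=Lv_j/\sum_kv_k$. An \emph{event} is the join, the departure, or a change in the speed of one machine. An absent machine has speed and share zero.

A task allocation gives Machine $j$ a set $S_j$ of tasks, so that every task lies in exactly $L$ of these sets. The $L$ machines holding a task form its \emph{group}. If the work can be split in arbitrary proportions, as in~\cite{WCJ}, only the fraction of it given to each group matters.

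\begin{definition}[Divisible allocation]
A divisible allocation is a probability distribution $\mu$ on $L$-sets $G$ of machines. It is \emph{proportional} if $\mu(j\in G)=\pi_j$ for every $j$.
\end{definition}

\subsection{Transition Waste}

In~\cite{Dau}, the waste at a machine that moves from $S_j$ to $S_j'$ is $|S_j\triangle S_j'|-\big||S_j|-|S_j'|\big|$. It vanishes exactly when one set contains the other. The divisible version is as follows.

\begin{definition}[Transition]
A transition between proportional allocations $\mu$ and $\mu'$ is a coupling $(G,G')$ of them. Its waste is $\sum_j\big(\Prb(j\in G\triangle G')-|\pi_j-\pi_j'|\big)$.
\end{definition}

If Machine $i$ slows down or leaves, all other shares grow. The waste is then zero if and only if each group either stays fixed or replaces $i$ by another machine. Reversing such a coupling gives a zero-waste transition for the reverse event.

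\begin{definition}[Zero-waste threshold]
A zero-waste scheme for shares at most $\theta$ chooses a proportional allocation for the initial profile. After each event, without knowing future events, it makes a zero-waste transition to a proportional allocation. It must succeed on every sequence of profiles whose shares are all at most $\theta$. Let $\theta_L$ be the supremum of the $\theta\le1$ for which such a scheme exists under joins and departures. Define $\theta_L^*\le\theta_L$ likewise, with speed changes allowed too.
\end{definition}

\subsection{Tools from Sampling}

We use the following published facts.

\textbf{(F1)} Let $p_j\in(0,1)$ have integer sum $k$. Give each $k$-set $A$ a probability proportional to
\[
\prod_{j\in A}p_j\prod_{j\notin A}(1-p_j)\cdot\sum_{j\in A}(1-p_j).
\]
This is the \emph{Sampford distribution}, and it includes each $j$ with probability $p_j$~\cite{Sampford}.

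\textbf{(F2)} A polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. Unless the result is zero, stability is preserved by products, partial derivatives, substitution of a nonnegative linear form for a variable, and the operator $\MAP$ that deletes all monomials that are not multi-affine~\cite{BB}. A distribution on sets is \emph{strongly Rayleigh} if $\sum_G\mu(G)\prod_{j\in G}z_j$ is stable. Such a distribution is negatively associated: increasing functions of disjoint sets of coordinates have nonpositive covariance~\cite{BBL}. Sampford distributions are strongly Rayleigh~\cite{BJ}.

\textbf{(F3)} Let $Y$ be a sum of independent Bernoulli variables. Its modes differ from $\E Y$ by less than one~\cite{Darroch}. Hence, by Markov's inequality, $\Prb(Y\in\{K-1,K\})\ge1/(4K)$ if $K$ is an integer and $\E Y\in[K-1,K]$, and $\Prb(Y=K)\ge1/(4K)$ if $\E Y=K$. Also, the probability that a given summand is one, conditioned on $Y=n$, is nondecreasing in $n$~\cite{Efron}.

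\section{A Zero-Waste Scheme for Every Redundancy}
\label{sec:all}

A departure is hard to absorb if the departing machine shares too many tasks with others. The scheme in this section prevents this by keeping the allocation strongly Rayleigh. Its rule for joins is Chao's~\cite{Chao}.

\begin{theorem}
\label{thm:all}
For every $L\ge1$, we have $\theta_L\ge3/8$.
\end{theorem}
\begin{proof}
Start from the Sampford distribution. Let $f$ be the generating polynomial of the current allocation, and assume that it is stable.

\textbf{Case 1.} Machine $i$ joins with share $x$. With probability $x$, replace a uniformly random member of the group by $i$. The other marginals are multiplied by $1-x/L$, as required. The new polynomial is $(1-x)f+(x/L)z_i\sum_j\partial_jf$. If all $z_j$ lie in the upper half-plane, the roots of $s\mapsto f(z+s\one)$ lie in the lower one, so $\sum_j\partial_jf/f$ has negative imaginary part. It cannot equal $-L(1-x)/(xz_i)$, so the new polynomial is stable.

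\textbf{Case 2.} Machine $i$, of share $x$, leaves. Write $f=xz_ig+f_0$, where $g$ and $f_0$ do not involve $z_i$. Then $g$ is stable and generates the law of $R=G-i$ given $i\in G$. Put $g_k=\Prb(k\in R)$ and, for $j\ne k$, $c_{jk}=g_jg_k-\Prb(j,k\in R)$. Negative association gives $g_k\le\pi_k$ and $c_{jk}\ge0$. Since $|R|$ is constant, $\sum_{j\ne k}c_{jk}=g_k(1-g_k)$. The map
\[
(y_k)_k\mapsto\Big(\frac{\pi_k-\sum_{j\ne k}c_{jk}y_j}{(1-g_k)^2}\Big)_k
\]
therefore sends the unit cube to itself, because $(3/8)/(5/8)^2<1$. Dividing a fixed point by $L-x$ gives numbers $a_k\ge0$ with
\begin{equation}
\label{eq:fix}
(1-g_k)^2a_k+\sum_{j\ne k}c_{jk}a_j=\frac{\pi_k}{L-x}.
\end{equation}
Summing over $k$ gives $\sum_k(1-g_k)a_k=1$. So, with $\ell=\sum_ka_kz_k$, the polynomial $\tilde g=\MAP(\ell g)$ generates the law of a random $L$-set $\tilde G$. By~\eqref{eq:fix},
\[
\Prb(k\in\tilde G)=a_k(1-g_k)+\sum_{j\ne k}a_j\big(g_k(1-g_j)+c_{jk}\big)=g_k+\frac{\pi_k}{L-x}.
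\]
The polynomial $z_ig+\tilde g=\MAP((z_i+\ell)g)$ is stable. Negative association of the corresponding distribution shows that $\tilde G$ stochastically dominates $R$. Hence they can be coupled with $R\subset\tilde G$. Use this coupling to replace $i$ in the groups that contain it. The waste is zero, and the new marginals are $\pi_k+x\pi_k/(L-x)$, which are the new shares. The new polynomial $f_0+x\tilde g=\MAP(f|_{z_i=\ell})$ is stable.
\end{proof}

\section{The Zero-Waste Threshold}
\label{sec:thr}

We first show that $1-\theta_L=\Omega(L^{-2/3})$. We then construct allocations that match this bound up to a factor $(\log L)^{2/3}$.

\subsection{Unavoidable Waste Above the Threshold}

The number of members that a group has among $m$ slow machines fluctuates by about $\sqrt m$. If $m$ other slow machines leave, this number grows by only about $m^2/L$ on average, which is too little to remove the fluctuation when $m\ll L^{2/3}$. The remaining machines must then have room to absorb it.

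\begin{theorem}
\label{thm:lower}
There is a constant $c>0$ such that $\theta_L\le1-cL^{-2/3}$ for all large $L$. This holds even with only two speeds and only departures.
\end{theorem}
\begin{proof}
Let $m$ be even and let $h\le m$ be a positive integer. Start with $L+h-m/2$ machines of speed $2$ and $2m$ machines of speed $1$. All slow machines outside an $m$-set $J$ will leave, one by one. Shares never exceed $L/(L+h)$. Let $X$ and $X'$ be the numbers of members of $J$ in the initial and the final group.

A final group has at most $L+h-m/2$ fast members, so $X'\ge m/2-h$. Proportionality gives $\E X'=mL/(2L+2h)\le m/2$. Zero waste implies $X\le X'$, and thus
\begin{equation}
\label{eq:low}
\E(X-m/2)_+\le\E(X'-m/2+h)\le h.
\end{equation}

Now choose $J$ uniformly, after the initial allocation is fixed. If the initial group has $Y$ slow members, then $X$ is hypergeometric with mean $Y/2$. If $|Y-m|>m/2$, this mean is at least $m/4$ away from $m/2$. Otherwise every point probability $\binom Yk\binom{2m-Y}{m-k}/\binom{2m}m$ is $O(m^{-1/2})$, by Stirling's formula. So $\E|X-m/2|\ge c_0\sqrt m$ for large $m$, where $c_0\in(0,1)$ is absolute. Also $\E X=mL/(2L+2h+m)\ge m/2-m^2/L$. Hence some $J$ has
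\[
\E(X-m/2)_+\ge\tfrac12\big(c_0\sqrt m-m^2/L\big).
\]
Take the largest even $m\le(c_0L/2)^{2/3}$ and $h=\lfloor c_0\sqrt m/8\rfloor$. The right side is at least $c_0\sqrt m/4>h$, contradicting~\eqref{eq:low}. Since $h=\Theta(L^{1/3})$, the theorem follows.
\end{proof}

\subsection{Allocations Below the Threshold}

Let $C_1$ be a large constant, to be fixed later, and put
\begin{gather*}
M=2\big\lceil C_1L^{2/3}(\log L)^{1/3}\big\rceil,\qquad h=\big\lceil10\sqrt{M\log L}\big\rceil,\qquad K=L+2h,\\
\eps=L^{-30},\qquad \eta=Lh/M^2=O(C_1^{-3/2}).
\end{gather*}
In the rest of this section and in the Appendix, $L$ is large in terms of $C_1$. Constants in $O(\cdot)$ are absolute, and all bounds are uniform over profiles.

Fix a profile with shares at most $1-3h/L$, and let $p_j=K\pi_j/L$. Then $\sum_jp_j=K$ and $p_j\le1-1/L$. Let $A$ contain each machine $j$ independently with probability $p_j$, and write $\Prb(A)$ for its law. For $|A|\ge L$, let $u(A)$ be the uniform distribution on the $L$-subsets of $A$.

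The main part of our allocation reweights $A$ so that its size is close to $K$, and then thins it to size $L$. Define
\begin{gather*}
b(n)=\binom M{M/2+n-K}\Big/\binom M{M/2},\\
Q(A)=\frac M4+\frac12\sum_j|\one_{j\in A}-p_j|=\frac M4+\frac{K+|A|}2-p(A),\\
Z=\E\big[b(|A|)Q(A)\big],\qquad\varphi(n)=\frac{n\,b(n)}{KZ},\qquad\kappa_0(A)=\varphi(|A|)Q(A).
\end{gather*}
Add $M$ dummy machines with $p_j=1/2$, draw a Sampford sample, and discard the dummies. The result has law $\Prb(A)b(|A|)Q(A)/Z$. So (F1) gives
\begin{equation}
\label{eq:samp}
\sum_{A\ni j}\Prb(A)\kappa_0(A)\frac L{|A|}=\pi_j,\qquad\E\kappa_0(A)=1.
\end{equation}

We must discard sets of atypical size, and this cut-off would cause waste. To absorb its effect we mix in a little \emph{priority sampling}~\cite{Ohlsson,DLT}. Give Machine $j$ the key $\xi_j/p_j$, where the $\xi_j$ are independent and uniform on $[0,1]$. Let $\mu^\pri$ be the law of the set of $L$ machines with the smallest keys, and let $\pi_j^\pri$ be its marginals. A last term restores the marginals.

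\medskip
\textbf{Construction 1.} Put $Z_j=\Prb(|A-j|\in\{K-1,K\})$ and
\begin{align*}
\kappa_1(A)&=(1-\eps)\kappa_0(A)\one_{||A|-K|>h},\qquad
\delta_j=\eps(\pi_j-\pi_j^\pri)+\sum_{A\ni j}\Prb(A)\kappa_1(A)\frac L{|A|},\\
\kappa_2(A)&=\frac{|A|}L\bigg(\one_{|A|\in\{K,K+1\}}\sum_{j\in A}\frac{\delta_j}{p_jZ_j}-\one_{|A|\in\{K-1,K\}}\sum_{j\notin A}\frac{\delta_j}{(1-p_j)Z_j}\bigg).
\end{align*}
With $\kappa=(1-\eps)\kappa_0-\kappa_1+\kappa_2$, which vanishes unless $||A|-K|\le h$, set
\[
\mu=\eps\mu^\pri+\sum_A\Prb(A)\kappa(A)u(A).
\]

Pairing each $A\not\ni j$ with $A+j$ shows that the $\delta_j$-terms of $\kappa_2$ add $\delta_j$ to the $j$th marginal and nothing to the others. By~\eqref{eq:samp}, the marginals of $\mu$ are exactly $\pi_j$. They sum to $L$, so $\mu$ has mass one. Lemma~\ref{lem:est} below shows that $\kappa\ge0$. Thus $\mu$ is a proportional allocation.

\subsection{Transitions as Flows}

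Fix a machine $i$ and let $V$ be the set of the other machines. We slow $i$ down continuously, using a time parameter in which
\[
\dot p_j=p_j\quad(j\in V),\qquad\dot x=-(K-x),\quad\text{where }x=p_i>0.
\]
From now on $B$ is a subset of $V$, $n=|B|$, and $P(B)=\Prb(A-i=B)$. Let $I$ be the set of integers $n\le|V|$ with $|n-K|\le h+1$. Every $n\in I$ exceeds $L$.

An \emph{edge} leads from $R+i$ to $R+j$, where $R\subset V$, $|R|=L-1$, and $j\in V\setminus R$. A \emph{flow} $\Phi$ is a real function on edges, and $\dv\Phi$ assigns to each $L$-set its inflow minus its outflow. Inequalities between flows hold edge by edge.

\begin{lemma}
\label{lem:flow}
If $\mu$ and $\mu'$ are proportional allocations and $\mu'-\mu=\dv\Phi$ with $\Phi\ge0$, then there is a zero-waste transition between them.
\end{lemma}
\begin{proof}
A set $R+i$ has no incoming edge, so it sends $\mu(R+i)-\mu'(R+i)\le\mu(R+i)$. Move mass according to $\Phi$ and leave the rest in place.
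\end{proof}

For $n\ge L$, let $E_B$ be the uniform probability distribution on the edges with $R+j\subseteq B$. Then $\dv E_B=u(B)-u_i(B)$, where $u_i(B)$ is the law of $R+i$ for a uniform $(L-1)$-subset $R$ of $B$. By symmetry, for $n>L$,
\begin{equation}
\label{eq:avg}
\sum_{j\in B}u(B-j)=n\,u(B),\qquad\sum_{j\in B}E_{B-j}=nE_B.
\end{equation}
We will write $\dot\mu$ as the divergence of a large positive combination of the $E_B$ plus smaller signed flows. The next two lemmas produce the signed flows.

\begin{lemma}
\label{lem:local}
If $n>L$ and $|f_j|\le f$ for all $j\in B$, then $\sum_{j\in B}f_j\big(u(B)-u(B-j)\big)=\dv\Phi$ for some $\Phi$ with $|\Phi|\le2LfE_B$.
\end{lemma}
\begin{proof}
Let $E_{B,j}$ be $E_B$ conditioned on the added machine being $j$, so that $\sum_jE_{B,j}=nE_B$. A uniform $L$-subset of $B$ contains $j$ with probability $L/n$. Hence $u(B)-u(B-j)=\frac Ln\dv(E_{B,j}-E_{B-j})$. Now apply~\eqref{eq:avg}.
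\end{proof}

For a function $g$ on the sets with $n\in I$, let $\bar g_n$ be its $P$-average over the sets of size $n$. Call $g$ \emph{$\ell$-smooth} if $|\bar g_{n+1}-\bar g_n|\le\ell$ whenever $n,n+1\in I$, and $|g(B)-g(B')|\le\ell$ whenever $B'$ arises from $B$ by swapping one element for another. The next proof solves a Poisson equation and bounds the solution by coupling, as in the generator approach to Stein's method~\cite{Barbour}.

\begin{lemma}
\label{lem:transport}
Let $w$ be positive and log-concave on $I$, with $w(n+1)\ge w(n)/2$. Let $g$ be $\ell$-smooth, with $\sum_{|B|\in I}w(n)P(B)g(B)=0$. Then
\[
\sum_{|B|\in I}w(n)P(B)g(B)u(B)=\dv\Phi\quad\text{for some $\Phi$ with}\quad|\Phi|\le6L\ell\sum_{|B|\in I}w(n)P(B)E_B.
\]
\end{lemma}
\begin{proof}
Split $g$ into $g_1(B)=g(B)-\bar g_n$ and $g_2(B)=\bar g_n$. For $s=1,2$ we give a continuous-time chain $X$ with rates $q_s$. It is reversible for $wP$, and $g_s$ has mean zero on each of its communicating classes. Then $H_s(B)=\int_0^\infty\E[g_s(X_\tau)\mid X_0=B]\,d\tau$ satisfies
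\begin{equation}
\label{eq:poisson}
g_s(B)=\sum_{B'}q_s(B,B')\big(H_s(B)-H_s(B')\big).
\end{equation}

\emph{Chain 1.} At rate one, each $k\in B$ is replaced by an element $j\in V\setminus(B-k)$, chosen with probability proportional to $p_j/(1-p_j)$. Couple copies at $R+a$ and $R+a'$ as follows. Update $a$ and $a'$ together with the same replacement, which merges the copies. Update each $k\in R$ together, with the same replacement whenever both replacements lie outside $\{a,a'\}$. The copies always differ by at most one swap, and they merge at rate at least one. So $|H_1(R+a)-H_1(R+a')|\le\ell$.

\emph{Chain 2.} Each $j\in B$ is deleted at rate $1-p_j$, and each $j\notin B$ is inserted at rate $p_jw(n+1)/w(n)$. Moves that take the size out of $I$ are suppressed. Couple two copies by performing each move available to both jointly, at the smaller of its two rates, and all remaining moves separately.

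Consider a nested pair $(B,B+j)$. It merges at rate at least $1-p_j+p_j/2\ge1/2$. By log-concavity, any other separate move is an insertion into the smaller set or a deletion from the larger one. Such a move produces two sets that differ by a swap. From two such sets, a separate move produces a nested pair. The values of $g_2$ differ only while the pair is nested, and the expected total time spent nested is at most $2$. So $|H_2(B+j)-H_2(B)|\le2\ell$.

Multiply~\eqref{eq:poisson} by $w(n)P(B)u(B)$ and sum over $B$ and $s$. The coefficient $w(n)P(B)q_s(B,B')(H_s(B)-H_s(B'))$ is antisymmetric in $B$ and $B'$. We may therefore replace $u(B)$ by $u(B)-u(B\cap B')$. This gives
\[
\sum_{|B|\in I}\sum_{k\in B}f_{B,k}\big(u(B)-u(B-k)\big),\qquad|f_{B,k}|\le3\ell\,w(n)P(B),
\]
because each chain removes $k$ at rate at most one. Lemma~\ref{lem:local} finishes the proof.
\end{proof}

\subsection{Zero Waste Below the Threshold}

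Write $\nabla_jf(B)=f(B)-f(B-j)$ for $j\in B$, and define
\[
m(B)=x\kappa(B+i)+(1-x)\kappa(B),\qquad\beta(B)=\frac{xL\,\kappa(B+i)}{n+1},\qquad\sigma(B)=\dot m(B)+\sum_{j\in B}\nabla_jm(B).
\]
Define $m_s,\beta_s,\sigma_s$ from $\kappa_s$ in the same way, for $s=0,1,2$. Let $Q_*=M/4+\frac12\sum_{j\in V}p_j(1-p_j)$, so that $Q(B)\ge Q_*$ for every $B$. The following two lemmas are proved in the Appendix.

\begin{lemma}
\label{lem:pri}
We have $\dot\mu^\pri=\dv\Phi^\pri$ with $\Phi^\pri\ge\sum_{|B|\in I}P(B)E_B$. Moreover, $\pi_j^\pri\le Lp_j$ for all $j$, $|\dot\pi_j^\pri|=O(L^3)p_j$ for $j\in V$, and $|\dot\pi_i^\pri|=O(L^2)$.
\end{lemma}

\begin{lemma}
\label{lem:est}
We have $\kappa\ge0$. The function $\varphi$ is log-concave on $I$, with $\varphi(n+1)=(1+o(1))\varphi(n)$ there. On the sets with $n\in I$, the following hold.
\begin{itemize}
\item[(a)] $m_0=(1+o(1))\varphi Q$, $-\dot\beta_0=(1+o(1))Lm_0$, and $|\nabla_jm_0|+|\nabla_j\beta_0|=o(m_0)$.
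\item[(b)] $\sigma_0/\varphi$ is $O(\eta Q_*)$-smooth.
\item[(c)] Each of $\sigma_s,\dot\beta_s,\nabla_jm_s,\nabla_j\beta_s$ is $O(L^{-80})$ for $s=1$, and $O(L^{-20})\varphi(n)$ for $s=2$.
\end{itemize}
\end{lemma}

\begin{theorem}
\label{thm:upper}
There are constants $c,C>0$ such that, for all large $L$,
\[
1-C\Big(\frac{\log L}L\Big)^{2/3}\le\theta_L^*\le\theta_L\le1-cL^{-2/3}.
\]
The first bound is attained by Construction~1, which depends only on the current profile.
\end{theorem}
\begin{proof}
The last bound is Theorem~\ref{thm:lower}. Since $3h/L=O((\log L/L)^{2/3})$ for fixed $C_1$, it remains to connect the allocations of Construction~1 before and after an event. By reversal, we may assume that Machine $i$ slows down or leaves. Each share is monotone along the path between the two profiles, so it stays at most $1-3h/L$. The allocation $\mu$ is Lipschitz along the path. As $x\to0$ it tends to the allocation of the profile without $i$, since $\delta_i\to0$. It suffices to show that $\dot\mu$ is the divergence of a nonnegative flow. Such divergences form a closed convex cone, so we can then integrate and apply Lemma~\ref{lem:flow}.

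Since $u(B+i)=u(B)-\frac L{n+1}\dv E_B$, we have
\[
\mu=\eps\mu^\pri+\sum_BP(B)\big(m(B)u(B)-\beta(B)\dv E_B\big).
\]
For any function $f$, the relations $\dot p_j=p_j$ give
\begin{equation}
\label{eq:russo}
\frac d{dt}\sum_BP(B)f(B)=\sum_BP(B)\Big(\dot f(B)+\sum_{j\in B}\nabla_jf(B)\Big).
\end{equation}
By~\eqref{eq:avg}, $\sum_j\nabla_j(mu)(B)=\sum_j\nabla_jm(B)\,u(B-j)$, and likewise for $\beta E$. Therefore
\begin{align}
\dot\mu={}&\eps\dv\Phi^\pri-\dv\sum_{|B|\in I}P(B)\Big(\dot\beta(B)E_B+\sum_{j\in B}\nabla_j\beta(B)E_{B-j}\Big)\nonumber\\
&-\sum_{|B|\in I}P(B)\sum_{j\in B}\nabla_jm(B)\big(u(B)-u(B-j)\big)+\sum_{|B|\in I}P(B)\sigma(B)u(B).\label{eq:main}
\end{align}
By~\eqref{eq:avg} and Lemmas~\ref{lem:local}, \ref{lem:pri}, and~\ref{lem:est}(a),(c), all terms but the last add up to the divergence of a flow that is at least
\begin{equation}
\label{eq:budget}
\sum_{|B|\in I}P(B)\Big(\eps-O(L^{-79})+(1-o(1))L\varphi(n)Q(B)\Big)E_B.
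\end{equation}

Taking total mass in~\eqref{eq:main} gives $\sum_{|B|\in I}P(B)\sigma(B)=0$. Choose $\gamma$ with $\sum_{|B|\in I}P(B)(\gamma\varphi(n)-\sigma_1(B))=0$. On $I$ we have $\varphi\le2/Z$, while (F3) gives $\sum_{|B|\in I}P(B)\varphi(n)\ge1/(8KZ)$. Hence $\gamma\varphi=O(L^{-79})$. In the decomposition
\[
\sigma=\varphi\cdot\Big(\frac{(1-\eps)\sigma_0+\sigma_2}\varphi-\gamma\Big)+(\gamma\varphi-\sigma_1),
\]
each of the two parts sums to zero against $P$. Apply Lemma~\ref{lem:transport} to the first with $w=\varphi$ and $\ell=O(\eta Q_*)$. Apply it to the second with $w=1$ and $\ell=O(L^{-79})$. The last term of~\eqref{eq:main} is thus the divergence of a flow of absolute value at most
\[
\sum_{|B|\in I}P(B)\Big(O(\eta)L\varphi(n)Q_*+O(L^{-78})\Big)E_B.
\]
Fix $C_1$ so large that this $O(\eta)$ is at most $1/2$. Then~\eqref{eq:budget} dominates, and the total flow is nonnegative.
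\end{proof}

The theorem has two consequences for indivisible tasks.

\begin{corollary}
Let $L$ be large and let all shares be at most $1-C(\log L/L)^{2/3}$.
\begin{itemize}
\item[(a)] For every finite collection of profiles with rational speeds, there is an $F_0$ with the following property. If $F_0$ divides $F$, a deterministic scheme keeps the loads at exactly $F\pi_j$, with zero waste, under every sequence of events within the collection.
\item[(b)] For every $F$, a randomized scheme has zero waste on every outcome. For any sequence of events fixed in advance, the load of Machine $j$ is always binomial with parameters $F$ and $\pi_j$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Construction~1 is rational, since the values of $\mu^\pri$ are volumes of rational polytopes. The couplings solve rational linear programs, so they can be chosen rational. Let $F_0$ be a common denominator of these finitely many numbers. (b) Let each task follow the couplings independently.
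\end{proof}

\section{A Polynomial-Time Zero-Waste Scheme}
\label{sec:fin}

Construction~1 uses exponentially many groups. We now show that for small shares it is enough to control the pairwise overlaps of the task sets. Small overlaps and network flows are also the basis of the schemes in~\cite{Dau}. There the overlap bound deteriorates with each departure, which limits the range. We use an invariant that every event preserves.

Let $w_j=\pi_j/L$ be the relative speeds, and let $N$ be the number of machines. We choose integer loads by Jefferson's method~\cite{BY}. Select the $LF$ smallest of the numbers $t/v_j$, $t=1,2,\ldots$, breaking ties by a fixed order of the machines. Let $d_j$ count the selected numbers of Machine $j$. These loads minimize the computation time $\max_jd_j/v_j$. A departure never lowers another machine's load, and a join never raises one. If $\lambda$ is the largest selected number, then $\lambda v_j-1\le d_j\le\lambda v_j$, which implies
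\begin{equation}
\label{eq:jeff}
F\pi_j-1\le d_j\le F\pi_j+N.
\end{equation}

\begin{lemma}
\label{lem:spread}
Let $\nu$ and $\nu'$ be probability distributions on two finite sets, and let some pairs of elements be forbidden. Suppose that the forbidden partners of each element have probability at most $0.29$. Then $\nu$ and $\nu'$ have a coupling that avoids the forbidden pairs and is pointwise at most $\frac32\,\nu\times\nu'$.
\end{lemma}
\begin{proof}
Take a subset of each side, with probabilities $s\le t$. The allowed pairs between them have product measure at least $s(t-0.29)$. By the max-flow min-cut theorem, it suffices that $\frac32s(t-0.29)\ge s+t-1$ whenever $1-t\le s\le t$. Both sides are linear in $s$. At $s=1-t$ the inequality holds because $t\ge1/2$. At $s=t$ it reads $\frac32t^2-2.435\,t+1\ge0$, which holds because $2.435^2<6$.
\end{proof}

\begin{theorem}
\label{thm:finite}
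There is an absolute constant $C_2$ such that the following holds for every $L\ge1$, $\omega>0$, and $F\ge C_2\omega^{-6}$. Consider any sequence of joins and departures in which all shares are at most $1/64$ and all relative speeds are at least $\omega$. A deterministic scheme maintains the optimal loads $d_j$ with zero waste. It stores only the current speeds and allocation. Initialization and each event take time polynomial in $F$ and the bit length of the speeds.
\end{theorem}
\begin{proof}
Put $\xi=1/(F\omega^4)\le\omega^2/C_2$. We have $N\le1/\omega$, and an event changes each $F\pi_j$ by at least $F\omega^2$. By~\eqref{eq:jeff}, all loads and load changes equal their proportional values times $1+O(\xi)$. For $j\ne k$ define
\[
o_{jk}=|S_j\cap S_k|,\qquad\rho_{jk}=\frac{o_{jk}}{F\pi_j\pi_k},\qquad\Psi_k=\sum_{j\ne k}w_j(\rho_{jk}-3)_+.
\]
Since $\sum_{j\ne k}o_{jk}=(L-1)d_k$,
\begin{equation}
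\label{eq:mass}
\Psi_k\le\sum_{j\ne k}w_j\rho_{jk}\le1+O(\xi).
\end{equation}
The invariant is
\begin{equation}
\label{eq:inv}
\Lambda_{jk}:=\rho_{jk}+3\Psi_j+3\Psi_k\le16\quad\text{for all }j\ne k.
\end{equation}
For each event we first give every task a probability distribution over its zero-waste moves, so that the expected loads are the new loads. Primes denote the new profile and the quantities computed from the \emph{expected} new overlaps. Then we round.

\textbf{Departures.} Let Machine $i$ leave and put $\delta=w_i$, so that $w_j'=w_j/(1-\delta)$. Let $\nu$ be uniform on $S_i$, and let $\nu'(j)=(d_j'-d_j)/d_i=(1+O(\xi))w_j'$. Forbid a task from going to a machine that already holds it. The machines forbidden for a task have probability at most $1/64+O(\xi)$. The tasks forbidden for Machine $j$ have probability $o_{ij}/d_i=(1+O(\xi))\rho_{ij}\pi_j\le1/4+O(\xi)$. Use the coupling of Lemma~\ref{lem:spread}. It gives $o_{jk}'\le o_{jk}+\frac32\nu'(j)o_{ik}+\frac32\nu'(k)o_{ij}$, that is,
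\begin{equation}
\label{eq:rho}
\rho_{jk}'\le(1-\delta)^2\rho_{jk}+\tfrac32\delta(1-\delta)(\rho_{ij}+\rho_{ik})+O(\xi).
\end{equation}

Fix $k$ and let $J=\{j:\rho_{jk}'>3\}$. By~\eqref{eq:mass} for the new overlaps, $\nu'(J)\le1/3+O(\xi)$. Each task that $k$ receives has fewer than $L$ other holders, so
\[
\sum_{j\in J}o_{jk}'\le\sum_{j\in J}o_{jk}+\tfrac32\nu'(J)o_{ik}+L(d_k'-d_k).
\]
Divide by $LF\pi_k'$ and subtract $3w'(J)\ge3(1-\delta)w(J)$. This gives
\[
\Psi_k'\le(1-\delta)\Big(\sum_{j\in J}w_j(\rho_{jk}-3)+\tfrac12\delta\rho_{ik}\Big)+\delta+O(\xi).
\]
As $i\notin J$, the sum is at most $\Psi_k-\delta(\rho_{ik}-3)$. Hence
\begin{equation}
\label{eq:psi}
\Psi_k'\le(1-\delta)\Psi_k-\tfrac12\delta(1-\delta)\rho_{ik}+4\delta+O(\xi).
\end{equation}
When we combine~\eqref{eq:rho} and~\eqref{eq:psi}, the overlaps with the departing machine cancel. Using~\eqref{eq:mass} and $\delta\le1/64$, we get
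\[
\Lambda_{jk}'\le(1-\delta)^2\Lambda_{jk}+30\delta+O(\xi)\le16-\delta+O(\xi).
\]

\textbf{Joins.} Let Machine $i$ join and put $\delta=w_i'$, so that $w_j'=(1-\delta)w_j$. Each task replaces its holder $j$ by $i$ with probability $(d_j-d_j')/d_j=(1+O(\xi))\delta$. These $L$ alternatives can be made exclusive, since $L\delta\le1/64$. For old machines $j$ and $k$,
\[
\rho_{jk}'=\frac{1-2\delta}{(1-\delta)^2}\rho_{jk}+O(\xi)\le(1-\delta^2)\rho_{jk}+O(\xi),\qquad
\rho_{ik}'=\frac{1-1/L}{1-\delta}+O(\xi)\le2.
\]
So $\Psi_i'=0$ and $\Psi_k'\le(1-\delta)\Psi_k+O(\xi)$. It follows that $\Lambda_{jk}'\le16(1-\delta^2)+O(\xi)$ and $\Lambda_{ik}'\le6$.

\textbf{Rounding.} In both cases, every $\Lambda'$ is at most $16-\omega^2+O(\xi)$. The expected loads and overlaps are at most $N^2$ linear functions of the tasks' distributions. Pass to a basic feasible solution that gives them the same values. In it, at most $N^2$ tasks still make a random choice. Their choices solve a transportation problem with integer margins, where ``no change'' is an extra destination in the case of a join. Replace them by an integer solution with no new moves in its support. The loads are now exact. Each overlap has changed by at most $N^2$, so each $\rho'$ and $\Psi'$ has changed by at most $\xi$. For large $C_2$, \eqref{eq:inv} holds again.

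\textbf{Initialization.} We use pivotal sampling~\cite{DT}, starting from the point mass at $y=(d_j/F)_j$. In each round, take every nonintegral vector in the support and choose two of its fractional coordinates. Shift mass between them, in a random direction, until one is integral. Choose the two probabilities so that the mean is preserved. This increases no $\E[y_jy_k]$ with $j\ne k$. After each round, pass to a basic feasible solution of $\E y_j=d_j/F$ and $\E[y_jy_k]\le d_jd_k/F^2$, which has at most $N^2+1$ vectors in its support.

After $N$ rounds we have a distribution $\mu$ on $L$-sets. Give $\lfloor F\mu(G)\rfloor$ tasks to each group $G$. Some $F'\le N^2+1$ tasks remain. The remaining loads are integers in $[0,F']$ with sum $LF'$, so they can be filled cyclically. Then $\rho_{jk}\le1+O(\xi)$, and~\eqref{eq:inv} holds.

All steps are network flow or linear programming computations of polynomial size.
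\end{proof}

For example, with at most $N_{\max}$ machines whose speeds lie within a constant factor of one another, every $F$ above $O(N_{\max}^6)$ works. There is no divisibility condition and no transition tree.

\section{Conclusions}
\label{sec:con}

Optimal computation time and zero transition waste are compatible for machines of arbitrary speeds, until some machine must hold all but an $L^{-2/3+o(1)}$ fraction of the tasks. The same statement applies to placing replicas on disks of unequal capacities and to updating fixed-size samples with exact inclusion probabilities.

Three gaps remain. Our bounds on $1-\theta_L$ differ by a factor $(\log L)^{2/3}$. Theorem~\ref{thm:upper} is asymptotic, and we have not determined $\theta_L$ for small $L\ge2$. Finally, we prove polynomial running time and a polynomial number of tasks only for shares up to $1/64$ and fixed speeds. It would be useful to have both all the way up to the threshold.

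\begin{thebibliography}{99}
\bibitem{Yang} Y. Yang \emph{et al.}, ``Coded elastic computing,'' in \emph{Proc. IEEE ISIT}, 2019, pp. 2654--2658.
\bibitem{Dau} S. H. Dau, R. Gabrys, Y.-C. Huang, C. Feng, Q.-H. Luu, E. Alzahrani, and Z. Tari, ``Transition waste optimization for coded elastic computing,'' arXiv:1910.00796.
\bibitem{WCJ} N. Woolsey, R.-R. Chen, and M. Ji, ``Coded elastic computing on machines with heterogeneous storage and computation speed,'' \emph{IEEE Trans. Commun.}, vol. 69, no. 5, pp. 2894--2908, 2021.
\bibitem{ZKJ} X. Zhong, J. Kliewer, and M. Ji, ``Uncoded storage coded transmission elastic computing with straggler tolerance in heterogeneous systems,'' arXiv:2401.12151.
\bibitem{BEMS} A. Brinkmann, S. Effert, F. Meyer auf der Heide, and C. Scheideler, ``Dynamic and redundant data placement,'' in \emph{Proc. IEEE ICDCS}, 2007.
\bibitem{SPREAD} M. Mense and C. Scheideler, ``SPREAD: An adaptive scheme for redundant and fair storage in dynamic heterogeneous storage systems,'' in \emph{Proc. SODA}, 2008, pp. 1135--1144.
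\bibitem{Naor} J. Naor, N. Raju, A. Shetty, A. Srinivasan, R. Valieva, and D. Wajc, ``Dimension-free correlated sampling for the hypersimplex,'' arXiv:2511.13573.
\bibitem{AHM} N. Anari, A. Haqi, and E. Ma, ``On rounding on the hypersimplex,'' arXiv:2606.00996.
\bibitem{CC} T. Cesari and R. Colomboni, ``Sharp normalized covariance bounds and constant-stretch correlated sampling on the hypersimplex,'' arXiv:2607.13990.
\bibitem{Ohlsson} E. Ohlsson, ``Sequential Poisson sampling,'' \emph{J. Official Statist.}, vol. 14, 1998.
\bibitem{DLT} N. Duffield, C. Lund, and M. Thorup, ``Priority sampling for estimation of arbitrary subset sums,'' \emph{J. ACM}, vol. 54, 2007.
\bibitem{Chao} M. T. Chao, ``A general purpose unequal probability sampling plan,'' \emph{Biometrika}, vol. 69, 1982.
\bibitem{Correa} J. Correa, P. G\"olz, U. Schmidt-Kraepelin, J. Tucker-Foltz, and V. Verdugo, ``Monotone randomized apportionment,'' arXiv:2405.03687.
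\bibitem{Sampford} M. R. Sampford, ``On sampling without replacement with unequal probabilities of selection,'' \emph{Biometrika}, vol. 54, 1967.
\bibitem{BB} J. Borcea and P. Br\"and\'en, ``The Lee--Yang and P\'olya--Schur programs. II. Theory of stable polynomials and applications,'' \emph{Comm. Pure Appl. Math.}, vol. 62, 2009.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. M. Liggett, ``Negative dependence and the geometry of polynomials,'' \emph{J. Amer. Math. Soc.}, vol. 22, 2009.
\bibitem{BJ} P. Br\"and\'en and J. Jonasson, ``Negative dependence in sampling,'' \emph{Scand. J. Statist.}, vol. 39, 2012.
\bibitem{Darroch} J. N. Darroch, ``On the distribution of the number of successes in independent trials,'' \emph{Ann. Math. Statist.}, vol. 35, 1964.
\bibitem{Efron} B. Efron, ``Increasing properties of P\'olya frequency functions,'' \emph{Ann. Math. Statist.}, vol. 36, 1965.
\bibitem{Barbour} A. D. Barbour, ``Stein's method and Poisson process convergence,'' \emph{J. Appl. Probab.}, vol. 25A, 1988.
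\bibitem{BY} M. L. Balinski and H. P. Young, \emph{Fair Representation}, 2nd ed. Brookings Institution Press, 2001.
\bibitem{DT} J.-C. Deville and Y. Till\'e, ``Unequal probability sampling without replacement through a splitting method,'' \emph{Biometrika}, vol. 85, 1998.
\end{thebibliography}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:pri}}

\begin{proof}
Priority sampling is unchanged when all $p_j$ are multiplied by a common factor. At any given time we may therefore freeze the $p_j$, $j\in V$, and let $x$ decrease at rate $x-\dot x=K$.

Let $\tau$ be the $L$th smallest key in $V$, and let $\tau_j$ be the $L$th smallest key in $V-j$. Replacing each $\xi_k$ by $-\log(1-\xi_k)$ increases the keys and turns them into exponential clocks of rates $p_k$. Until $L$ clocks in $V$ or $V-j$ have rung, the remaining ones have total rate at least $K-2-(L-1)\ge1$. So $\tau$ and $\tau_j$ have mean at most $L$ and second moment at most $L(L+1)$.

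Let $R$ be the set of the $L-1$ machines of $V$ with the smallest keys, and let $j^*$ be the next one. Given the keys in $V$, the sample is $R+i$ with probability $\min(1,x\tau)$, and it is $R+j^*$ otherwise. Hence $\dot\mu^\pri=\dv\Phi^\pri$, where
\[
\Phi^\pri=K\,\E\big[\tau\,\one_{x\tau<1}\cdot(\text{unit flow from }R+i\text{ to }R+j^*)\big].
\]
The set of machines of $V$ with keys at most one has law $P$. Condition on this set being $B$, with $n\in I$. Its keys are then independent and uniform on $[0,1]$. So $x\tau<1$, $\tau$ has mean $L/(n+1)$, and the edge is independent of $\tau$ and has law $E_B$. As $KL\ge n+1$, the lower bound on $\Phi^\pri$ follows.

If $j\in V$ is sampled, its key is at most $\tau_j$, so $\pi_j^\pri\le p_j\E\tau_j$. If $j=j^*$, its key is $\tau\le\tau_j$, so $|\dot\pi_j^\pri|\le Kp_j\E\tau_j^2$. Finally, $\pi_i^\pri\le x\E\tau$ and $|\dot\pi_i^\pri|\le K\E\tau$.
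\end{proof}

\subsection{Proof of Lemma~\ref{lem:est}}

\begin{proof}
Write $\Delta f(n)=f(n+1)-f(n)$. Note that $h=o(M)$, $M=o(L)$, and $M\le h^2$.

\textbf{The weight $\varphi$.} By (F3), $Z\ge M/(16K)\ge1/L$. Also $Z\le\E Q\le2L$. The function $\varphi$ is a product of log-concave functions. With $y=n-K$ and $\psi(y)=(M-2y)/(M+2y+2)$, put
\[
s_+=\frac{\varphi(n+1)}{\varphi(n)}-1=\Big(1+\frac1n\Big)\psi(y)-1,\qquad
s_-=1-\frac{\varphi(n-1)}{\varphi(n)}=1-\Big(1-\frac1n\Big)\psi(-y).
\]
For $|y|\le2h$ we have $\psi(0)=1-O(1/M)$, $\psi'=O(1/M)$, and $\psi''=O(1/M^2)$. Moreover,
\[
s_+-s_-=\psi(y)+\psi(-y)-2+\frac{\psi(y)-\psi(-y)}n.
\]
It follows that, on $I$,
\begin{equation}
\label{eq:s}
s_\pm=O(h/M),\quad\Delta s_\pm=O(1/M),\quad s_+-s_-=O(h^2/M^2),\quad\Delta(s_+-s_-)=O(h/M^2).
\end{equation}
In particular, $\varphi(n+1)=(1+o(1))\varphi(n)$.

\textbf{Part (c) and nonnegativity.} For $|y|\le M/2$ we have
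\[
b(n)=\prod_{k=1}^{|y|}\Big(1-\frac{2k-1}{M/2+k}\Big)\le e^{-y^2/M},
\]
and $b(n)=0$ otherwise. So $b(n)\le L^{-100}$ for $|y|>h$. On the support of $b$, each of $|A|$, $Q$, and $\dot Q$ is $O(L)$. Since $\sum_j|\dot p_j|\le2K$, every function $f$ of $A$ satisfies
\begin{equation}
\label{eq:crude}
\Big|\frac d{dt}\E f\Big|\le\max|\dot f|+4K\max|f|.
\end{equation}
Thus $\dot Z=O(L^2)$, and $\kappa_1$ and $\dot\kappa_1$ are $O(L^{-95})$. This proves (c) for $s=1$, in fact for all $B$.

The sum in the definition of $\delta_j$ equals $p_j\,\E[L\kappa_1(A+j)/|A+j|]$. By~\eqref{eq:crude} and Lemma~\ref{lem:pri},
\[
\delta_j=O(\eps L)p_j\ \text{ for all }j,\qquad\dot\delta_j=O(\eps L^3)p_j\ \text{ for }j\in V,\qquad\dot\delta_i=O(\eps L^3).
\]
Also $1/Z_j=O(L)$ by (F3), $\dot Z_j=O(L)$ by~\eqref{eq:crude}, and $1/(1-p_j)\le L$. Hence $\delta_j/(p_jZ_j)=O(\eps L^2)$, and so $\kappa_2=O(\eps L^4)$. On the support of $\kappa_2$ we have $\kappa_0=\Omega(1/L)$ and $\kappa_1=0$. Therefore $\kappa\ge0$.

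For $j\in V$, the derivative of $\delta_j/(p_jZ_j)$ is $O(\eps L^4)$. The terms of $\kappa_2$ with $j\in V$ thus have total derivative $O(\eps L^6)$. The term with $j=i$ enters $x\kappa_2(B+i)$ and $(1-x)\kappa_2(B)$ as a bounded, time-independent multiple of $\delta_i/Z_i$, whose derivative is $O(\eps L^4)$. So the quantities in (c) with $s=2$ are $O(\eps L^6)$. They vanish unless $|n-K|\le2$, where $\varphi(n)=\Omega(1/L)$. This proves (c).

\textbf{A formula for $\sigma_0$.} Let $r=p(B)$, $Q=Q(B)$, and $\zeta=\dot Z/Z$. Then $Q(B+i)=Q+\frac12-x$, $Q(B-j)=Q-\frac12+p_j$, and $\dot Q=-r$. For $n\in I$, direct substitution gives
\begin{align*}
m_0/\varphi&=(1+xs_+)Q+x(\tfrac12-x)(1+s_+),\\
\dot m_0/\varphi&=-\zeta m_0/\varphi-(1+xs_+)r-(K-x)\big(s_+Q+(\tfrac12-2x)(1+s_+)\big),\\
\textstyle\sum_{j\in B}\nabla_jm_0/\varphi&=n\big(xs_++(1-x)s_-\big)Q+(\tfrac n2-r)\big(1-(1-x)s_-\big)+nx(\tfrac12-x)s_+.
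\end{align*}
Consequently,
\begin{equation}
\label{eq:sigma}
\sigma_0/\varphi=a(n)Q+e_0(n)-e_1(n)r,
\end{equation}
where
\begin{align*}
a&=(n-K+x)s_+-n(1-x)(s_+-s_-)-\zeta(1+xs_+),\\
e_0&=\tfrac n2\big(1-(1-x)s_-\big)+nx(\tfrac12-x)s_+-\big((K-x)(\tfrac12-2x)+\zeta x(\tfrac12-x)\big)(1+s_+),\\
e_1&=2+xs_+-(1-x)s_-.
\end{align*}
Since $Q\ge M/4$, the first of the three substitutions gives $m_0=(1+o(1))\varphi Q$.

Next we bound $\zeta$. By~\eqref{eq:samp}, $\sum_BP(B)m_0(B)=1$ at all times. So~\eqref{eq:russo} gives $\zeta=\sum_BP(B)(\sigma_0+\zeta m_0)$. For $n\in I$, the quantity $(\sigma_0+\zeta m_0)/\varphi$ is~\eqref{eq:sigma} without its $\zeta$-terms. By~\eqref{eq:s}, it is $O(Lh^2/M^2)Q+O(L)=O(\eta h)Q$. For $n\notin I$, the functions $\sigma_0$ and $m_0$ involve only sets with $||A|-K|>h$, so $\sigma_0+\zeta m_0=O(L^{-80})$ by the bounds on $\kappa_1$ and $\dot Z$. Hence $\zeta=O(\eta h)$.

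\textbf{Part (a).} We have $\beta_0=\frac{xL}{n+1}\varphi(n+1)(Q+\frac12-x)$, and so
\[
-\dot\beta_0=\frac{L\varphi(n+1)}{n+1}\Big((K-x)(Q+\tfrac12-2x)+xr+x\zeta(Q+\tfrac12-x)\Big)=(1+o(1))L\varphi Q.
\]
Removing one element of $B$ changes $m_0$ and $\beta_0$ by factors $1+o(1)$. As $0\le\beta_0\le m_0$, part (a) follows.

\textbf{Part (b).} From~\eqref{eq:s} and $\zeta=O(\eta h)$ we obtain
\[
a=O(\eta h),\qquad\Delta a=O(\eta),\qquad\Delta e_0=O(L/M),\qquad e_1=O(1),\qquad\Delta e_1=O(1/M).
\]
Each of $1$, $\eta h$, and $L/M$ is at most $\eta M\le4\eta Q_*$. A swap fixes $n$ and changes $Q$ and $r$ by at most one. It therefore changes~\eqref{eq:sigma} by at most $|a|+|e_1|=O(\eta Q_*)$.

By (F3), the inclusion probabilities given $|B|=n$ are nondecreasing in $n$, and their increments sum to one. Hence $0\le\bar r_{n+1}-\bar r_n\le1$ and $|\bar Q_{n+1}-\bar Q_n|\le1/2$ for all $0\le n<|V|$. Let $v=\sum_{j\in V}p_j(1-p_j)$ be the variance of $|B|$. For $n\in I$,
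\[
\bar Q_n\le\E Q(B)+\tfrac12\E\big||B|-n\big|\le\frac M4+v+\frac12+\frac{h+2+\sqrt v}2=O(Q_*).
\]
The averages of~\eqref{eq:sigma} at consecutive sizes thus differ by at most
\[
\bar Q_{n+1}|\Delta a|+|a|+|\Delta e_0|+(n+1)|\Delta e_1|+|e_1|=O(\eta Q_*).
\]
This proves (b).
\end{proof}

\end{document}
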